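\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mass}{\mathfrak{m}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
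\numberwithin{equation}{section}

\begin{document}

\title[The contact-line singularity for all mobility exponents]{The contact-line singularity of source-type thin films for all mobility exponents, contact angles, and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the contact-line singularity of source-type self-similar solutions to the thin-film equation for every mobility exponent $n\in(0,3)$, every dynamic contact angle, and every dimension. The main case is the critical exponent $n=3/2$ with zero contact angle, which earlier regularity results exclude. There the correction to the leading order is analytic in the distance to the contact line and Borel summable in an inverse logarithm of this distance. We compute the asymptotics of its coefficients, which grow factorially. Hence the analytic representation known for all other exponents fails at $n=3/2$. For nonzero contact angles we obtain convergent expansions in all dimensions and show that each resonance $n=3-1/m$ produces a logarithm. We also prove existence and uniqueness of the profile with prescribed mass and contact angle, among all profiles in one dimension and among radial ones in higher dimensions.
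\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the thin-film equation in $d\ge1$ lateral dimensions,
\begin{subequations}\label{source}
\begin{equation}\label{tfe}
\partial_t h+\nabla\cdot\left(h^n\nabla\Delta h\right)=0\quad\mbox{in }\{h>0\},
\end{equation}
with a point mass $M>0$ as initial datum,
\begin{equation}
h(t,\cdot)\to M\delta_0\quad\mbox{in }\cD'(\R^d)\mbox{ as }t\searrow0.
\end{equation}
\end{subequations}
Here $h=h(t,z)\ge0$ is the thickness of a viscous film driven by surface tension. The \emph{mobility exponent} $n\in(0,3)$ encodes the slip condition at the substrate, and $\partial\{h>0\}$ is the \emph{contact line}. The scaling that preserves mass leads to solutions of the form
\begin{equation}\label{selfsimilar}
h(t,z)=t^{-\frac{d}{nd+4}}\,\cH(Z),\qquad Z=t^{-\frac1{nd+4}}z .
\end{equation}
They are the standard model problem for the loss of regularity at a moving contact line.

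\medskip

For zero contact angle, existence, uniqueness, and leading-order asymptotics of symmetric profiles are due to Bernis, Peletier, and Williams \cite{BPW} for $d=1$ and to Ferreira and Bernis \cite{FB} for $d\ge2$. In terms of the distance $x$ to the contact line, the profile behaves like
\[
x^2\quad\mbox{if }n<\tfrac32,\qquad x^2\left(\log\tfrac1x\right)^{\frac23}\quad\mbox{if }n=\tfrac32,\qquad x^{\frac3n}\quad\mbox{if }n>\tfrac32 .
\]
Giacomelli, Gnann, and Otto \cite{GGO} proved for $d=1$ and $n>3/2$ that the quotient of the profile and its leading order is an analytic function of $x$ and a power $x^\beta$. Ben~Belgacem, Gnann, and Kuehn \cite{BGK} used invariant manifolds to obtain such a representation for all $n\ne3/2$ and all $d$. For $d=1$ they also constructed profiles with nonzero dynamic contact angle, and they found that logarithms may enter at the resonant exponents $n=3-1/m$, $m\in\N$.

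\medskip

Later work has added gravity \cite{MT,GI} and contact-line friction \cite{GGP}. Classical solutions of the time-dependent problem with zero contact angle were constructed by Gnann and Wisse \cite{GW} for $n\in(1,3/2)\cup(3/2,3)$; for partial wetting see Kn\"upfer \cite{Kn}. The exponent $n=3/2$ is left out in \cite{GGO,BGK,MT,GW}, and we know of no regularity theorem for it beyond the leading order. Nonzero contact angles in dimensions $d\ge2$ are also left open in \cite[App.~A]{BGK}.

\medskip

This paper closes these gaps. In informal terms, we prove the following.
\begin{itemize}
\item For $n=3/2$ and zero contact angle, the profile has an exact representation that is analytic in $x$ and Borel summable in a logarithmic variable (Theorem~\ref{th:crit}). The series in the logarithmic variable diverges at an explicit rate. So the analyticity theorem of \cite{BGK} does not extend to this exponent, even if logarithms are admitted as variables (Corollary~\ref{cor:noanalytic}).
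\item For nonzero contact angles, convergent expansions hold in every dimension, and the logarithm is present at \emph{every} resonance (Theorem~\ref{th:angle}).
\item For zero contact angle and $n>3/2$, the singular term $x^\beta$ is present in every dimension (Theorem~\ref{th:zero}).
\item Every mass and every contact angle belong to exactly one profile. For $d=1$ no symmetry has to be assumed (Theorem~\ref{th:global}).
\end{itemize}

Section~\ref{sec:trafo} reduces the problem to an integral equation. The results are stated and compared with the literature in Section~\ref{sec:results}. Section~\ref{sec:local} contains the analysis at the contact line, and Section~\ref{sec:global} treats existence, uniqueness, and symmetry.

\section{Transformations}\label{sec:trafo}

Let $\cH$ be radial if $d\ge2$, and arbitrary if $d=1$. We insert \eqref{selfsimilar} into \eqref{tfe} and integrate once, with no flux through the contact line. This gives
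\begin{equation}\label{profile}
\cH^{n-1}\nabla\Delta\cH=\frac{Z}{nd+4}\quad\mbox{in }\{\cH>0\}.
\end{equation}
By a \emph{profile with mass $M>0$ and contact slope $\Theta\ge0$} we mean a continuous, compactly supported function $\cH\ge0$ on $\R^d$, radial if $d\ge2$, with the following properties: $\int\cH=M$; $\cH$ is of class $C^3$ in $\{\cH>0\}$ and solves \eqref{profile}; and in each component of $\{\cH>0\}$ we have $|\nabla\cH|\to\Theta$ at the boundary.

We show in Section~\ref{ssec:symmetry} that every profile is radial and that $\{\cH>0\}$ is a ball $\{|Z|<Z_0\}$. Setting
\begin{equation}\label{scaling}
\cH(Z)=\left(\frac{Z_0^4}{nd+4}\right)^{\frac1n}H(x),\qquad x=1-\frac{|Z|}{Z_0},
\end{equation}
we arrive at the problem studied in \cite{BGK}:
\begin{subequations}\label{P}
\begin{align}
H^{n-1}\left(H'''-\frac{d-1}{1-x}H''-\frac{d-1}{(1-x)^2}H'\right)&=-1+x\quad\mbox{for }x\in(0,1),\label{Pode}\\
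H(0)=0,\qquad H'(0)=\theta,\qquad H'(1)&=0,
\end{align}
\end{subequations}
where $\theta\ge0$. Solutions are understood to belong to $C^1([0,1])\cap C^3((0,1))$ and to be positive on $(0,1]$.

\medskip

The dimension enters in a simpler way if the squared radius is used as a variable (cf.~\cite[\S3]{ABFS}). Let
\begin{equation}\label{defU}
y:=1-(1-x)^2,\qquad U(y):=8^{\frac1n}H(x),\qquad a:=\frac{d+2}2,\qquad\vartheta:=\frac{8^{1/n}}2\,\theta .
\end{equation}
Then \eqref{Pode} becomes
\begin{equation}\label{Uode}
(1-y)U'''-aU''=-U^{1-n},\quad\mbox{that is,}\quad\left((1-y)^aU''\right)'=-(1-y)^{a-1}U^{1-n},
\end{equation}
and $(U,U')(0)=(0,\vartheta)$. We define two order-preserving linear operators by
\begin{align*}
\cM[f](y)&:=(1-y)^{-a}\int_y^1(1-s)^{a-1}f(s)\,\dd s=\int_0^1\tau^{a-1}f\big(1-\tau(1-y)\big)\,\dd\tau,\\
\cK[f](y)&:=\int_0^y(y-s)\,\cM[f](s)\,\dd s .
\end{align*}
Note that $\cM[y^{-\gamma}]\in L^1(0,1)$ for $\gamma<2$.

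\begin{lemma}\label{lem:integral}
The function $H$ solves \eqref{P} if and only if $U\in C([0,1])$ is positive on $(0,1]$, $\cM[U^{1-n}]\in L^1(0,1)$, and
\begin{equation}\label{Uint}
U=\vartheta y+\cK[U^{1-n}].
\end{equation}
In this case $U\in C^\infty((0,1])$, and $U''=\cM[U^{1-n}]$ has a positive infimum and a limit in $(0,\infty]$ as $y\searrow0$.
\end{lemma}

\begin{proof}
Integrating \eqref{Uode} gives $U''=C(1-y)^{-a}+\cM[U^{1-n}]$, where the last term is bounded near $y=1$. We have $H'=2\cdot8^{-1/n}(1-y)^{1/2}U'$. If $C\ne0$, then $|H'|$ is comparable to $(1-y)^{(1-d)/2}$ near $y=1$. Thus $H'(1)=0$ is equivalent to $C=0$. The positive function $U''$ is then integrable because $U'$ is continuous at $0$, and two integrations give \eqref{Uint}. The converse follows by differentiation. Smoothness on $(0,1]$ follows by iteration from the second formula for $\cM$. The remaining claims hold because $U''$ is positive and continuous on $(0,1]$ and $(1-y)^aU''$ is decreasing.
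\end{proof}

\section{Main Results and Discussion}\label{sec:results}

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ with a constant $C$ depending only on $n$ and $d$. The phrase ``for $0<x\ll1$'' means ``for all sufficiently small $x>0$''. We put $\N=\{1,2,\dots\}$. Throughout, $d\in\N$ is arbitrary.

\subsection{Main Results}
We begin with the critical exponent. In Theorems~\ref{th:crit}, \ref{th:angle}, and~\ref{th:zero}, $H$ denotes the solution of \eqref{P}, which exists and is unique by Theorem~\ref{th:global}.

\begin{theorem}\label{th:crit}
Let $n=3/2$ and $\theta=0$. There is a constant $c_*\in\R$ such that
\begin{equation}\label{critexp}
H=x^2\left(\tfrac34L\right)^{\frac23}\left(1+v\left(x,L^{-1}\right)\right)\quad\mbox{for }0<x\ll1,
\end{equation}
where $L=L(x)>0$ is defined by
\begin{equation}\label{defL}
L+\tfrac12\log L=\log\tfrac1x+c_*,
\end{equation}
and $v$ has the following properties for suitable constants $\eps,C>0$.
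\begin{itemize}
\item[(a)] For $|x_1|<\eps$ and $0<x_2<\eps$,
\[
v(x_1,x_2)=v_0(x_1)+\int_0^\infty e^{-\tau/x_2}\,\hat v(x_1,\tau)\,\dd\tau .
\]
Here $v_0$ and $\hat v$ are holomorphic for $|x_1|<\eps$ and $\re\tau>-1/4$, $v_0(0)=0$, and $|\hat v|\le Ce^{C|\tau|}$. With $v_j:=\partial_\tau^{j-1}\hat v(\cdot,0)$ for $j\ge1$, we have
\begin{equation}\label{gevrey}
\Big|v(x_1,x_2)-\sum_{j=0}^{N-1}v_j(x_1)\,x_2^j\Big|\le C^{N+1}N!\,x_2^N\quad\mbox{for all }N\in\N .
\end{equation}
\item[(b)] The numbers $c_j:=v_j(0)$ do not depend on $d$. They satisfy $c_1=1$, $c_2=-\frac{137}{108}$, and
\begin{equation}\label{largeorder}
c_j=(-1)^{j-1}\sqrt{\frac6\pi}\;\Gamma\left(j+\tfrac12\right)\left(1+\cO(j^{-1})\right)\quad\mbox{as }j\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

Part (a) says that $v$ is analytic in $x_1$ and is the Borel sum of its Taylor series in $x_2$. By part (b), the factor $N!$ in \eqref{gevrey} cannot be replaced by any smaller power of $N!$. With $\Lambda:=\log\frac1x$, the first terms of \eqref{critexp} are
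\[
H=x^2\left(\tfrac34\Lambda\right)^{\frac23}\left(1-\frac{\log\Lambda}{3\Lambda}+\frac{2c_*+3}{3\Lambda}+\cO\left(\frac{\log^2\Lambda}{\Lambda^2}\right)\right).
\]
This suggests analyticity in $1/\Lambda$ and $(\log\Lambda)/\Lambda$, which is false.

\begin{corollary}\label{cor:noanalytic}
Let $n=3/2$ and $\theta=0$. There are no exponents $\beta_1,\dots,\beta_k>0$ and no function $w$, analytic near the origin, such that
\[
H=x^2\Lambda^{\frac23}\,w\left(\frac1\Lambda,\frac{\log\Lambda}\Lambda,x^{\beta_1},\dots,x^{\beta_k}\right)\quad\mbox{for }0<x\ll1 .
\]
\end{corollary}

In the next two theorems, $v=v(x_1,x_2)$ is analytic near the origin with $v(0,0)=0$, and the formulas hold for $0<x\ll1$.

\begin{theorem}\label{th:angle}
Let $n\in(0,3)$, $\theta>0$, and $\beta:=3-n$.
\begin{itemize}
\item[(a)] If $1/\beta\notin\N$, then
\[
H=\theta x\left(1+v(x,x^\beta)\right)\quad\mbox{with}\quad\partial_{x_2}v(0,0)=\frac{\theta^{-n}}{\beta(1-\beta^2)} .
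\]
\item[(b)] If $1/\beta=m\in\N$, then
\[
H=\theta x\left(1+v(x\log x,x^\beta)\right)\quad\mbox{with}\quad\partial_{x_1}v(0,0)=\ell_m\theta^{-nm}.
\]
The number $\ell_m$ depends only on $m$, and $(-1)^m\ell_m>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:zero}
Let $\theta=0$.
\begin{itemize}
\item[(a)] If $n\in(0,3/2)$ and $\beta:=3-2n$, then for some $\kappa>0$
\[
H=\kappa x^2\left(1+v(x,x^\beta)\right)\quad\mbox{with}\quad\partial_{x_2}v(0,0)=-\frac{\kappa^{-n}}{\beta(\beta+1)(\beta+2)} .
\]
\item[(b)] If $n\in(3/2,3)$, let $\mu:=\frac3n\left(\frac3n-1\right)\left(2-\frac3n\right)$ and $\beta:=\frac{4n-9+\sqrt{-27+36n-8n^2}}{2n}\in(0,1)$. Then
\[
H=\mu^{-\frac1n}x^{\frac3n}\left(1+v(x,x^\beta)\right)\quad\mbox{with}\quad\partial_{x_2}v(0,0)<0 .
\]
\end{itemize}
\end{theorem}

These three theorems cover all parameters, and each exhibits a singular term that does not vanish. In particular, in any dimension, $H$ is smooth up to the contact line if and only if $n=1$ or $(n,\theta)=(1/2,0)$.

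\begin{theorem}\label{th:global}
Let $n\in(0,3)$.
\begin{itemize}
\item[(a)] For each $\theta\ge0$, problem \eqref{P} has exactly one solution.
\item[(b)] For each $M>0$ and $\Theta\ge0$ there is exactly one profile with mass $M$ and contact slope $\Theta$. It is radial (even if $d=1$), and its positivity set is a ball.
\end{itemize}
\end{theorem}

\subsection{Discussion}
To our knowledge, Theorem~\ref{th:crit} and Corollary~\ref{cor:noanalytic} are new in every dimension. The expansions of Theorem~\ref{th:angle} are those of \cite[Thms.~3.2, 3.3]{BGK} if $d=1$. New are the case $d\ge2$ and the fact that $\ell_m\ne0$ for all $m$, which \cite{BGK} illustrates for $m=2$. (Our recursion gives $\ell_1=-1/2$ and $\ell_2=2$; the latter appears with the opposite sign in the arXiv version of \cite{BGK}.) The expansions of Theorem~\ref{th:zero} are known from \cite{GGO} and \cite[Thms.~3.1, A.1, A.2]{BGK}, and the strict inequality in (b) is in \cite{GGO} for $d=1$. Our contribution there is this inequality for $d\ge2$.

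Theorem~\ref{th:global}(a) is known for $\theta=0$ \cite{BPW,FB} and for $d=1$ \cite{BGK}. Part (b) prescribes the mass instead of the radius, which for $\Theta>0$ requires an additional monotonicity argument. It also removes the evenness assumption made in \cite{BGK}; evenness is derived in \cite{BPW} for $\Theta=0$ and $n\le2$. We include the known cases since the proofs cover them at little extra cost.

\medskip

Our method is to construct a one-parameter family of local solutions and to show that $H$ belongs to it by matching the value of $H$ at a single point. Several ingredients are borrowed. The matching rests on a weighted version of the auxiliary function from \cite[\S6]{BPW}, which is also used in \cite{BGK,ABFS}. The squared slope as a function of the height is taken from \cite[\S5]{BPW}, and treating $x$ and $x^\beta$ as independent variables from \cite{GGO,BGK}. For $n=3/2$ the traveling-wave equation reduces to one of the Emden--Fowler equations that are solvable by Bessel functions of order $1/3$, see \cite[\S2.3]{PZ}; the analogous Airy solution for $n=3$ is studied in \cite{DW}. Cauchy's formula for the jump of a sectorial function and convolution algebras in the Borel plane are standard tools, see \cite{Balser,Costin}.

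We do not treat non-radial self-similar solutions for $d\ge2$, nor the time-dependent problem at $n=3/2$.

\section{Local analysis at the contact line}\label{sec:local}

In this section $H$ is any solution of \eqref{P}, and $U$ is given by \eqref{defU}.

\subsection{Matching at one point}

\begin{lemma}\label{lem:match}
Let $0<y_0\le1$. If $n<1$, assume that $y_0$ is sufficiently small, depending only on $U$. Let $\tilde U\in C^1([0,y_0])\cap C^3((0,y_0])$ be positive on $(0,y_0]$ and solve \eqref{Uode} with $(\tilde U,\tilde U')(0)=(0,\vartheta)$. If $\tilde U(y_0)=U(y_0)$ or $y_0=1$, then $\tilde U=U$ on $[0,y_0]$.
\end{lemma}

\begin{proof}
Let $W:=U-\tilde U$ and $\Phi:=(1-y)^a\left(WW''-\frac12(W')^2\right)$. By \eqref{Uode},
\begin{equation}\label{Phi}
\Phi'=(1-y)^{a-1}\left(\tfrac a2(W')^2-\big(U^{1-n}-\tilde U^{1-n}\big)W\right).
\end{equation}
We have $W=o(y)$ and $W'=o(1)$ as $y\searrow0$. The mean value theorem for $W'$ on $[y,2y]$ shows that $yW''\to0$ along a sequence. Hence $\Phi\to0$ along this sequence, while $\Phi(y_0)\le0$ by assumption.

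If $n\ge1$, both terms in \eqref{Phi} are non-negative, so $W'\equiv0$. If $n<1$, then $0\le(U^{1-n}-\tilde U^{1-n})W\le U^{-n}W^2$, because $1-s^{1-n}\le1-s$ for $s\in[0,1]$. Lemma~\ref{lem:integral} gives $U\ge cy^2$ with $c>0$, and $W^2\le y\int_0^{y_0}(W')^2$. For $y_0\le1/2$, integrating \eqref{Phi} therefore yields
\[
\int_0^{y_0}(W')^2\,\dd y\lesssim c^{-n}\,y_0^{2-2n}\int_0^{y_0}(W')^2\,\dd y .
\]
For small $y_0$ we again obtain $W'\equiv0$.
\end{proof}

\subsection{The critical exponent: the traveling wave}\label{ssec:tw}

Let $n=3/2$ and $\theta=0$. We first study the traveling-wave equation $H^{1/2}H'''=-1$. For any $K>0$ it has the parametric solution
\begin{equation}\label{airy}
x=K\int_z^\infty\Ai(s)\,\dd s,\qquad H_{\rm TW}=2^{-\frac23}K^2\Ai(z)^2\qquad(z>0).
\end{equation}
Indeed, $\Ai''=z\Ai$ gives
\[
\frac{\dd H_{\rm TW}}{\dd x}=-2^{\frac13}K\Ai'(z),\qquad\frac{\dd^2H_{\rm TW}}{\dd x^2}=2^{\frac13}z,\qquad\frac{\dd^3H_{\rm TW}}{\dd x^3}=-\frac{2^{1/3}}{K\Ai(z)} .
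\]

We use three classical facts \cite[\S\S9.2, 9.7, 9.10]{NIST}. With $\zeta:=\frac23z^{3/2}$ and any $\delta>0$,
\begin{equation}\label{airyas}
\Ai(z)=\frac{e^{-\zeta}}{2\sqrt\pi\,z^{1/4}}\left(1-\frac5{72\zeta}+\cO(\zeta^{-2})\right)\quad\mbox{as }z\to\infty,\ |\arg z|\le\pi-\delta .
\end{equation}
Moreover, $\Ai(z)+\omega\Ai(\omega z)+\bar\omega\Ai(\bar\omega z)=0$ for $\omega=e^{2\pi i/3}$, and $\int_0^\infty\Ai=1/3$.

On the Riemann surface of $\log\zeta$ we define $Y$ and $B$ by
\[
Y(\zeta):=\sqrt{6\pi}\int_z^\infty\Ai(s)\,\dd s=:\zeta^{-\frac12}e^{-\zeta}B(\zeta).
\]
By \eqref{airyas}, $Y'=-\zeta^{-1/2}e^{-\zeta}\left(1-\frac5{72\zeta}+\cO(\zeta^{-2})\right)$. Integrating from $\zeta$ to infinity in the direction $e^{\pm i\pi/3}$, with the sign of $\arg\zeta$, we obtain
\begin{equation}\label{Bas}
B(\zeta)=1-\frac{41}{72\zeta}+\cO(\zeta^{-2})\quad\mbox{for }|\arg\zeta|\le\tfrac{5\pi}4 .
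\end{equation}
The other two facts give $Y(s)+Y(se^{i\pi})+Y(se^{-i\pi})=\sqrt{6\pi}$. For a function $f$ on the Riemann surface we write $f_\pm(s):=f(se^{\pm i\pi})$ and $[f]:=f_+-f_-$. Since $Y_\pm(s)=\mp is^{-1/2}e^sB_\pm(s)$, the last identity reads
\begin{equation}\label{Bjump}
[B](s)=i\,s^{\frac12}e^{-s}\left(\sqrt{6\pi}-Y(s)\right).
\end{equation}

We now change from $\zeta$ to $L$ by requiring $Y(\zeta)=L^{-1/2}e^{-L}$. For $\zeta=L+\phi$ this holds if
\begin{equation}\label{phieq}
\phi=\log B(L+\phi)-\tfrac12\log\left(1+\phi/L\right).
\end{equation}
Let $|\arg L|\le9\pi/8$ and let $|L|$ be large. By \eqref{Bas} and Cauchy's estimates, the right-hand side of \eqref{phieq} is a contraction of $\{|\phi|\le1\}$ with constant $\cO(L^{-1})$. The fixed point $\phi(L)$ is holomorphic, real for $L>0$, and satisfies
\begin{equation}\label{phias}
\phi=-\frac{41}{72L}+\cO(L^{-2}),\qquad\phi'=\frac{41}{72L^2}+\cO(L^{-3}),
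\end{equation}
the latter in any smaller sector.

Choose $K=\sqrt{6\pi}\,e^{c_*}$ in \eqref{airy}. Then $x=e^{c_*}Y(\zeta)=e^{c_*}L^{-1/2}e^{-L}$, which is \eqref{defL}. Furthermore, $H_{\rm TW}/x^2=(\frac34\zeta)^{2/3}(Y'/Y)^2$ and $(Y'/Y)(1+\phi')=-(1+\frac1{2L})$. Therefore
\begin{equation}\label{Vstar}
H_{\rm TW}=x^2\left(\tfrac34L\right)^{\frac23}V_*(L),\qquad V_*:=\left(1+\frac\phi L\right)^{\frac23}\left(1+\frac1{2L}\right)^2(1+\phi')^{-2}.
\end{equation}
The function $V_*$ does not depend on $c_*$, and \eqref{phias} gives
\begin{equation}\label{Vas}
V_*=1+\frac1L-\frac{137}{108L^2}+\cO(L^{-3}).
\end{equation}

\begin{proposition}\label{prop:tw}
There are $R_0>0$ and a function $\hat V_*$, holomorphic in $\{\re\tau>-1\}$, such that $|\hat V_*(\tau)|\lesssim e^{R_0|\tau|}$ for $\re\tau>-1/2$ and
\[
V_*(L)=1+\int_0^\infty e^{-L\tau}\,\hat V_*(\tau)\,\dd\tau\quad\mbox{for }L>R_0 .
\]
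The numbers $c_j:=\hat V_*^{(j-1)}(0)$ satisfy $c_1=1$, $c_2=-\frac{137}{108}$, and \eqref{largeorder}.
\end{proposition}

\begin{proof}
We compute the jump of $V_*$ across the negative axis. For large $s$ with $|\arg s|\le\pi/8$, equation \eqref{phieq} says that
\[
\phi_\pm=\log B_\pm(s-\phi_\pm)-\tfrac12\log\left(1-\phi_\pm/s\right).
\]
Subtracting these two identities, we find
\[
[\phi]\left(1+\cO(s^{-1})\right)=[\log B](s-\phi_-).
\]
Since $\phi_-=\cO(s^{-1})$, formulas \eqref{Bas} and \eqref{Bjump} imply
\[
[\phi]=i\sqrt{6\pi}\,s^{\frac12}e^{-s}\left(1+\cO(s^{-1})\right).
\]
We have $[\phi']=-\frac{\dd}{\dd s}[\phi]$. By Cauchy's estimates, $[\phi']$ therefore obeys the same asymptotic formula as $[\phi]$ for real $s\to\infty$. From \eqref{Vstar} we get $[V_*]=-2[\phi'](1+\cO(s^{-1}))+\cO(s^{-1})[\phi]$, so that
\begin{equation}\label{density}
\varrho(s):=-\frac{[V_*](s)}{2\pi i}=\sqrt{\frac6\pi}\;s^{\frac12}e^{-s}\left(1+\cO(s^{-1})\right).
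\end{equation}

Fix a large $R_0$ and apply Cauchy's formula to $V_*-1=\cO(L^{-1})$ in the slit domain $\{|L|>R_0,\ |\arg L|<\pi\}$. With the circle oriented counterclockwise, we obtain
\[
V_*(L)-1=\frac1{2\pi i}\int_{|w|=R_0}\frac{V_*(w)-1}{L-w}\,\dd w+\int_{R_0}^\infty\frac{\varrho(s)}{L+s}\,\dd s .
\]
For $L>R_0$ this is the Laplace transform of
\[
\hat V_*(\tau):=\frac1{2\pi i}\int_{|w|=R_0}(V_*(w)-1)\,e^{w\tau}\,\dd w+\int_{R_0}^\infty\varrho(s)\,e^{-s\tau}\,\dd s .
\]
Holomorphy and the bound follow from \eqref{density}. Differentiating at $\tau=0$ gives
\[
c_j=\cO(R_0^j)+(-1)^{j-1}\int_{R_0}^\infty\varrho(s)\,s^{j-1}\,\dd s,
\]
and \eqref{largeorder} follows from \eqref{density}. By Watson's lemma, $c_j$ is the coefficient of $L^{-j}$ in the asymptotic series of $V_*$. So $c_1$ and $c_2$ can be read off from \eqref{Vas}.
\end{proof}

\subsection{The critical exponent: fixed-point problem}\label{ssec:borel}

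We look for solutions of the full equation \eqref{Pode} in the form
\begin{equation}\label{ansatzcrit}
H=x^2\left(\tfrac34L\right)^{\frac23}V(x,L),
\end{equation}
with $L$ as in \eqref{defL}. Since $x\frac{\dd L}{\dd x}=-\frac{2L}{2L+1}$, we have $x\frac{\dd}{\dd x}(L^{2/3}V)=L^{2/3}\cD V$, where
\[
\cD:=\cD_0+\cE,\qquad\cD_0:=x\partial_x-\partial_L,\qquad\cE:=\frac1{2L+1}\left(\partial_L-\frac43\right).
\]
Hence \eqref{ansatzcrit} solves \eqref{Pode} for \emph{every} $c_*$ if $V$, as a function of two independent variables, satisfies
\begin{equation}\label{Veq}
\begin{aligned}
\cD(\cD+1)(\cD+2)V={}&\frac{(d-1)x}{1-x}(\cD+1)(\cD+2)V+\frac{(d-1)x^2}{(1-x)^2}(\cD+2)V\\
&-\frac{4(1-x)}{3L}\,V^{-\frac12}.
\end{aligned}
\end{equation}
The same computation for the traveling wave gives
\begin{equation}\label{Vstareq}
\cD(\cD+1)(\cD+2)V_*=-\frac4{3L}\,V_*^{-\frac12}.
\end{equation}

Let $\Pi:=\{\re\tau>-1/2\}$ and $R\ge8$. We denote by $\cB_R$ the space of functions
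\[
f(L)=f_\infty+\int_0^\infty e^{-L\tau}\hat f(\tau)\,\dd\tau\qquad(\re L>R),
\]
where $f_\infty\in\C$, $\hat f$ is holomorphic in $\Pi$, and
\[
\|f\|:=|f_\infty|+\sup_{\tau\in\Pi}\int_{[0,\tau]}|\hat f(\sigma)|\,e^{-R|\sigma|}\,|\dd\sigma|<\infty .
\]
Clearly $|f(L)|\le\|f\|$. Products correspond to convolutions along segments, so $\|fg\|\le\|f\|\,\|g\|$ by Fubini's theorem. The mean value property, with the area integral written in polar coordinates about $0$, gives
\begin{equation}\label{pointwise}
|\hat f(\tau)|\le\frac{2(|\tau|+r)}{r^2}\,e^{R(|\tau|+r)}\,\|f\|\quad\mbox{for }0<r\le\re\tau+\tfrac12 .
\end{equation}
In particular $\cB_R$ is complete, and thus a Banach algebra. The derivative $\partial_L$ annihilates $f_\infty$ and multiplies $\hat f$ by $-\tau$. The functions $\frac1L$ and $\frac1{2L+1}$ correspond to $\hat f=1$ and $\hat f=\frac12e^{-\tau/2}$, so their norms are at most $1/R$.

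For $0<\eps\le1/2$, let $\cX$ be the Banach algebra of series $W=\sum_{k\ge0}x^kW_k(L)$ with norm $\|W\|:=\sum_k\eps^k\|W_k\|$. Its elements are holomorphic for $|x|<\eps$, $\re L>R$, and are bounded by their norm. Let $\cX_+$ be the closed ideal defined by $W_0=0$.

\begin{proposition}\label{prop:borel}
For $R$ large and $\eps$ small, \eqref{Veq} has a solution $V\in V_*+\cX_+$ that is real for real arguments and satisfies $\|V-1\|\le1/2$ and $(\cD+2)V\in\cX$.
\end{proposition}

\begin{proof}
Let $j\in\{0,1,2\}$. On $x^kW_k$, the operator $\cD_0+j$ multiplies the constant part of $W_k$ by $k+j$ and the function $\hat W_k$ by $k+j+\tau$. For $k\ge1$ and $\tau\in\Pi$ we have
\[
|k+j+\tau|\ge\max\left\{\tfrac12,|\tau|\right\}.
\]
Therefore $\cT_j:=(\cD_0+j)^{-1}$ is defined on $\cX_+$, with $\|\cT_j\|\le2$ and $\|\partial_L\cT_j\|\le1$. It follows that $\|\cE\cT_j\|\le4/R\le1/2$. Thus $\cS_j:=\cT_j(1+\cE\cT_j)^{-1}$ is a right inverse of $\cD+j$ on $\cX_+$, and $\|\cS_j\|\le4$.

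By Proposition~\ref{prop:tw}, $\|V_*-1\|\le1/4$ for large $R$, and the norms of $\cD V_*$ and $\cD^2V_*$ stay bounded as $R\to\infty$. We put $V:=V_*+\cS_2\cS_1X$, where $X\in\cX_+$ and $\|X\|\le1/64$. Then $\|V-1\|\le1/2$, and $V^{-1/2}\in\cX$ is given by the binomial series. In view of \eqref{Vstareq}, equation \eqref{Veq} becomes $\cD X=\cN(X)$ with
\begin{align*}
\cN(X):={}&\frac{(d-1)x}{1-x}\big((\cD+1)(\cD+2)V_*+X\big)+\frac{(d-1)x^2}{(1-x)^2}\big((\cD+2)V_*+\cS_1X\big)\\
&-\frac4{3L}\left((1-x)(V_*+\cS_2\cS_1X)^{-\frac12}-V_*^{-\frac12}\right).
\end{align*}
The right-hand side vanishes at $x=0$, so it lies in $\cX_+$. Each term carries a factor $x$ or $1/L$. Hence both the norm and the Lipschitz constant of $\cN$ on the ball $\{\|X\|\le1/64\}$ are $\lesssim\eps+1/R$. For small $\eps$ and large $R$, the map $\cS_0\cN$ is a contraction of this ball. It preserves real functions, and its fixed point yields $V$. Finally, $(\cD+2)V=(\cD+2)V_*+\cS_1X\in\cX$.
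\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
By Lemma~\ref{lem:integral}, $U''$ has a limit as $y\searrow0$. If it were finite, then $U=\cO(y^2)$ and $U^{-1/2}$ would not be integrable, which forces $U''=\cM[U^{-1/2}]\to\infty$. So the limit is infinite, and $H/x^2\to\infty$ as $x\searrow0$.

Fix $x_0\in(0,\eps)$ with $H(x_0)/x_0^2>\frac32\left(\frac34(R+1)\right)^{2/3}$. Since $\frac12\le V\le\frac32$, the intermediate value theorem provides $L_0>R+1$ such that
\[
H(x_0)=x_0^2\left(\tfrac34L_0\right)^{\frac23}V(x_0,L_0).
\]
Choose $c_*$ so that $L(x_0)=L_0$. Then $L(x)\ge L_0$ on $(0,x_0]$, and \eqref{ansatzcrit} defines a positive solution $\tilde H$ of \eqref{Pode} on this interval. Both $\tilde H$ and $\tilde H'=x(\frac34L)^{2/3}(\cD+2)V$ tend to $0$ as $x\searrow0$. Lemma~\ref{lem:match} shows that $H=\tilde H$ on $[0,x_0]$. This is \eqref{critexp} with $v(x_1,x_2):=V(x_1,1/x_2)-1$.

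The representation in (a) holds because $V\in\cX$, and the bound on $\hat v$ follows from \eqref{pointwise} with $r=1/4$. After $N-1$ integrations by parts, the difference in \eqref{gevrey} equals
\[
x_2^{N-1}\int_0^\infty e^{-\tau/x_2}\,\partial_\tau^{N-1}\hat v(x_1,\tau)\,\dd\tau .
\]
Cauchy's estimates on discs of radius $1/8$ give \eqref{gevrey} after decreasing $\eps$ and increasing $C$. Since $V(0,\cdot)=V_*$, we have $v_0(0)=0$, and (b) follows from Proposition~\ref{prop:tw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noanalytic}]
Let $u_1:=1/L$ and $u_2:=(\log L)/L$. By \eqref{defL}, $\Lambda/L=1+\frac12u_2-c_*u_1$. Hence $(\Lambda/L)^{2/3}$, $1/\Lambda$, and $(\log\Lambda)/\Lambda$ are analytic functions of $(u_1,u_2)$ near the origin, and the last two vanish there. Positive powers of $x$ are $\cO(L^{-N})$ for all $N$. If $w$ existed, there would thus be a function $\tilde w$, analytic near the origin, with $V_*(L)=\tilde w(u_1,u_2)+\cO(L^{-N})$ for all $N$. Asymptotic expansions in the scale $L^{-j}\log^iL$, $0\le i\le j$, are unique. So the Taylor series of $\tilde w(u_1,0)$ is $1+\sum_jc_ju_1^j$. This series diverges for every $u_1\ne0$ by \eqref{largeorder}, a contradiction.
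\end{proof}

\subsection{The remaining cases: convergent series}

We return to \eqref{Uode} and write $U=Ay^\nu(1+f)$ with constants $A>0$ and $\nu\ge1$. With $D:=y\frac{\dd}{\dd y}$, $p_\nu(\zeta):=(\zeta+\nu)(\zeta+\nu-1)$, and $q_\nu(\zeta):=(\zeta+\nu-2)\,p_\nu(\zeta)$, the equation becomes
\begin{equation}\label{feq}
q_\nu(D)(1+f)=\frac{a\,y\,p_\nu(D)(1+f)-A^{-n}y^{3-n\nu}(1+f)^{1-n}}{1-y}.
\end{equation}
We solve it by power series in $\xi=(\xi_1,\xi_2)$ or $\xi=(\xi_1,\xi_2,\xi_3)$. Given $\beta>0$, we assign the \emph{weight} $j+k\beta+l$ to the monomial $\xi_1^j\xi_2^k\xi_3^l$. In the rest of this section,
\[
\cD:=\xi_1\partial_{\xi_1}+\beta\xi_2\partial_{\xi_2}+\left(\xi_3+\ell\,\xi_2^m\right)\partial_{\xi_3},
\]
where $\ell\in\R$ may be nonzero only if $1/\beta=m\in\N$. The last term is omitted in the case of two variables. The operator $\cD$ preserves weights.

\begin{lemma}\label{lem:series}
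Let $\omega_0\ge0$, and let $P$ be a real cubic polynomial without zeros in $(\omega_0,\infty)$. Let $G=G(\xi,u_0,u_1,u_2)$ be real-analytic near the origin with $G(0)=0$ and $\nabla_uG(0)=0$. Suppose that a real polynomial $f_0$ with $f_0(0)=0$ solves
\begin{equation}\label{serieseq}
P(\cD)f=G\left(\xi,f,\cD f,\cD^2f\right)
\end{equation}
up to terms of weight $>\omega_0$. Then \eqref{serieseq} has a solution $f$, real-analytic near the origin, such that $f-f_0$ contains only terms of weight $>\omega_0$.
\end{lemma}

\begin{proof}
We use the Banach algebra of real power series with norm $\sum|f_{jkl}|\,\eps^{j+2k+l}$. Let $\cI$ be the closed ideal spanned by the monomials of weight $>\omega_0$. Only finitely many weights lie below any given bound. Hence $|P(\omega)|\ge c(1+\omega)^3$ for some $c>0$ and all weights $\omega>\omega_0$. On the span of the monomials of weight $\omega$ we have $\|\cD-\omega\|\le|\ell|\,\eps\,\omega$ for $\eps\le1$. For small $\eps$, the operators $\cD^iP(\cD)^{-1}$, $0\le i\le3$, are therefore bounded on $\cI$, uniformly in $\eps$.

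With $f=f_0+P(\cD)^{-1}X$, equation \eqref{serieseq} takes the form
\[
X=\cS(X):=G\left(\xi,f,\cD f,\cD^2f\right)-P(\cD)f_0 .
\]
By assumption $\cS(0)\in\cI$ and $\|\cS(0)\|=\cO(\eps)$. Since $\cI$ is an ideal, $\cS$ maps the ball of small radius $\delta$ in $\cI$ into $\cI$. Its Lipschitz constant there is $\cO(\eps+\delta)$, because $\nabla_uG(0)=0$. Choosing first $\delta$ and then $\eps$ small makes $\cS$ a contraction of this ball.
\end{proof}

\subsection{Nonzero dynamic contact angles}

\begin{proof}[Proof of Theorem~\ref{th:angle}]
We take $\nu=1$, $A=\vartheta$, $\beta=3-n$, and
\begin{equation}\label{xiangle}
\xi_1=y,\qquad\xi_2=\vartheta^{-n}y^\beta,\qquad\xi_3=by+\ell\,\vartheta^{-nm}y\log y,
\end{equation}
where $b\in\R$ is a free parameter. Along this curve $D$ acts as $\cD$. Thus \eqref{feq} follows from \eqref{serieseq} with
\[
P(\zeta)=\zeta(\zeta^2-1),\qquad G=\frac{a\xi_1(u_1+u_2)-\xi_2(1+u_0)^{1-n}}{1-\xi_1}.
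\]

\emph{The terms of weight at most $1$.} Let $\omega_0=1$ and $f_0:=\xi_3+\sum_{0<k\beta<1}e_k\xi_2^k$. Denote by $E_j$ the coefficient of $\xi_2^j$ in $(1+\sum_ke_k\xi_2^k)^{1-n}$. It depends only on $e_1,\dots,e_j$, and $E_0=1$. Up to terms of weight $>1$, the right-hand side of \eqref{serieseq} is $-\sum_{k\ge1}E_{k-1}\xi_2^k$. On the left-hand side, $P(\cD)\xi_3=P'(1)\,\ell\xi_2^m=2\ell\xi_2^m$. So Lemma~\ref{lem:series} applies if we define
\begin{equation}\label{recursion}
e_k:=\frac{E_{k-1}}{k\beta(1-k^2\beta^2)}\quad\mbox{for }k\beta<1,\qquad\ell:=\begin{cases}-\frac12E_{m-1}&\mbox{if }1/\beta=m\in\N,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Let $f$ be the resulting solution. If $\beta\ne1$, comparing the coefficients of $\xi_2$ gives $P(\beta)\,\partial_{\xi_2}f(0)=-1$.

In the resonant case $n\ge2$, so all Taylor coefficients of $s\mapsto(1-s)^{1-n}$ are positive. If $(-1)^{k-1}e_k>0$ for $k\le j$, then substituting $-\xi_2$ for $\xi_2$ shows that $(-1)^jE_j>0$. By \eqref{recursion} and induction, $(-1)^jE_j>0$ for all $j\le m-1$. Hence $\ell_m:=\ell$ satisfies $(-1)^m\ell_m>0$, and it depends only on $m$.

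\emph{Matching.} We have $f(0,0,\xi_3)=\xi_3+\cO(\xi_3^2)$. Fix $\delta>0$ such that $f$ is analytic with $|f|\le1/2$ for $\max_i|\xi_i|\le2\delta$, and $\pm f(0,0,\pm\delta)>0$. We know that $U/(\vartheta y)\to1$. For small $y_0$, the intermediate value theorem therefore gives $w_0\in(-\delta,\delta)$ with
\[
U(y_0)=\vartheta y_0\left(1+f\big(y_0,\vartheta^{-n}y_0^\beta,w_0\big)\right).
\]
Choose $b$ such that $\xi_3(y_0)=w_0$. Then
\[
\xi_3(y)=w_0\,\frac y{y_0}+\ell\,\vartheta^{-nm}y\log\frac y{y_0},
\]
so $|\xi_3|\le\delta+\cO(y_0)\le2\delta$ on $(0,y_0]$. Consequently $\tilde U:=\vartheta y(1+f(\xi(y)))$ is a positive solution of \eqref{Uode} on $(0,y_0]$, and $\tilde U'=\vartheta(1+f+\cD f)\to\vartheta$ as $y\searrow0$. Lemma~\ref{lem:match} gives $U=\tilde U$.

\emph{Return to $x$.} We have $y=x(2-x)$ and $\vartheta^{-n}=2^{-\beta}\theta^{-n}$. Hence
\[
H=\theta x\left(1-\tfrac x2\right)(1+f(\xi)),\qquad\xi_2=\theta^{-n}x^\beta\left(1-\tfrac x2\right)^\beta,
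\]
and $y\log y=(2-x)\,x\log x+y\log(2-x)$. In the resonant case we also use $x=(x^\beta)^m$. This yields both representations, with the stated derivatives of $v$.
\end{proof}

\subsection{Zero contact angles and non-critical exponents}

\begin{proof}[Proof of Theorem~\ref{th:zero}, Part (a)]
We take $\nu=2$, $\beta=3-2n$, and $\xi=(y,A^{-n}y^\beta)$. Lemma~\ref{lem:series} applies to \eqref{feq} with $P=q_2$, $\omega_0=0$, and $f_0=0$. The solution $f$ does not depend on $A$, and $q_2(\beta)\,\partial_{\xi_2}f(0)=-1$.

By Lemma~\ref{lem:integral}, $U$ is bounded below by a positive multiple of $y^2$. As $n<3/2$, the function $U^{1-n}$ is integrable, and so $U/y^2\to A_0\in(0,\infty)$. For small $y_0$ there is thus an $A\in[A_0/2,2A_0]$ with $U(y_0)=Ay_0^2(1+f(y_0,A^{-n}y_0^\beta))$. Lemma~\ref{lem:match} gives $U=Ay^2(1+f(\xi))$ on $(0,y_0]$. The claim follows with $\kappa=4\cdot8^{-1/n}A$, since $\xi_2=\kappa^{-n}x^\beta(1-x/2)^\beta$.
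\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}, Part (b)]
We take $\nu=3/n\in(1,2)$ and $A=\mu^{-1/n}$, so that $q_\nu(0)=-\mu$. Then \eqref{feq} has the form \eqref{serieseq} with $\xi_1=y$,
\[
P(\zeta)=q_\nu(\zeta)-(n-1)\mu=(\zeta+1)\left(\zeta^2+(3\nu-4)\zeta-3(\nu-1)(2-\nu)\right),
\]
and
\[
G=\frac{a\xi_1\left(u_2+(2\nu-1)u_1+\nu(\nu-1)(1+u_0)\right)-\mu(1+u_0)^{1-n}}{1-\xi_1}+\mu-(n-1)\mu u_0 .
\]
The only positive zero of $P$ is $\beta$, and $\beta<1$ because $P(1)=6(\nu-1)^2>0$. Let $\xi_2=by^\beta$ with $b\in\R$. Lemma~\ref{lem:series} with $\omega_0=\beta$ and $f_0=\xi_2$ gives a solution $f$. Comparing the coefficients of $\xi_1$, we find
\begin{equation}\label{f1}
P(1)\,\partial_{\xi_1}f(0)=a\nu(\nu-1)-\mu=\nu(\nu-1)(a+\nu-2)>0 .
\end{equation}

\emph{Matching.} Let $U_0:=Ay^\nu$. We have $\cK[U_0^{1-n}]=(1+o(1))U_0$ as $y\searrow0$. Suppose that $U\ge\lambda U_0$ near $0$ for some $\lambda>1$. Then \eqref{Uint} gives $U\le(\lambda^{1-n}+o(1))U_0$, a contradiction. In the same way, $U\le\lambda U_0$ near $0$ is impossible for $\lambda<1$. By continuity, $U/U_0\to1$ along a sequence tending to $0$.

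Fix a small $\delta>0$ with $\pm f(0,\pm\delta)>0$. For a small element $y_0$ of the sequence there is $w_0\in(-\delta,\delta)$ with $U(y_0)=U_0(y_0)(1+f(y_0,w_0))$. With $b:=w_0y_0^{-\beta}$, Lemma~\ref{lem:match} gives
\[
U=U_0\left(1+f(y,by^\beta)\right)\quad\mbox{on }(0,y_0].
\]
This is the claimed representation, with $\partial_{x_2}v(0,0)=2^\beta b$.

\emph{The sign of $b$.} Suppose that $b\ge0$, and let $W:=U-U_0$. The leading term of $W$ is a positive multiple of $y^{\nu+\beta}$ if $b>0$, and by \eqref{f1} a positive multiple of $y^{\nu+1}$ if $b=0$. Hence $W$, $W'$, and $W''$ are positive for $0<y\ll1$. Again by \eqref{f1},
\[
aU_0''-(1-y)U_0'''=U_0^{1-n}+\left(a\nu(\nu-1)-\mu\right)Ay^{\nu-2}>U_0^{1-n}.
\]
As long as $W>0$, we therefore have
\[
\left((1-y)^aW''\right)'>(1-y)^{a-1}\left(U_0^{1-n}-U^{1-n}\right)>0 .
\]
So $W$, $W'$, and $W''$ stay positive on $(0,1)$, and $(1-y)^aW''$ is increasing. But $(1-y)^aW''$ vanishes at $y=1$ by Lemma~\ref{lem:integral}. This contradiction proves $b<0$.
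\end{proof}

\section{Global solutions}\label{sec:global}

\subsection{Existence and uniqueness for a given radius}

The following proposition contains Theorem~\ref{th:global}(a). For $n<1$, uniqueness comes from Krasnosel'ski\u{\i}'s argument for sublinear operators \cite{Kr}.

\begin{proposition}\label{prop:exist}
For each $\vartheta\ge0$, equation \eqref{Uint} has exactly one solution $U_\vartheta$ in the class of Lemma~\ref{lem:integral}. The map $\vartheta\mapsto U_\vartheta\in C([0,1])$ is continuous, and $U_\vartheta\lesssim1+\vartheta$. If $n<1$, then $U_\vartheta/\vartheta$ is non-increasing in $\vartheta>0$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} For $n\ge1$ this is Lemma~\ref{lem:match} with $y_0=1$. Let $n<1$, and let $U_1,U_2$ be solutions with slopes $\vartheta_1=\lambda_0\vartheta_2$, where $\lambda_0\ge1$. The functions $U_i''$ are continuous and positive on $[0,1]$, so $\lambda:=\sup U_1/U_2$ is finite. By \eqref{Uint},
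\[
U_1\le\lambda_0\vartheta_2y+\lambda^{1-n}\cK[U_2^{1-n}]\le\max\{\lambda_0,\lambda^{1-n}\}\,U_2 .
\]
This excludes $\lambda>\lambda_0$. Hence $U_1\le\lambda_0U_2$, which gives both uniqueness and the monotonicity of $U_\vartheta/\vartheta$.

\emph{Existence for $n<1$.} The map $TU:=\vartheta y+\cK[U^{1-n}]$ preserves order. Choose $c\in(0,1]$ with $2c^n\le\min\cM[y^{2-2n}]$. Then $T(cy^2)\ge cy^2$. Also $T(C)\le\vartheta+C^{1-n}/(2a)\le C$ for the constant $C=2\vartheta+1$. So $T$ maps the closed convex set $\{cy^2\le U\le C\}\subset C([0,1])$ continuously into itself. The image is bounded in $C^1$, and Schauder's theorem gives a fixed point.

\emph{Existence for $n\ge1$ and $\vartheta>0$.} Now $T$ reverses order, and it maps $\{\vartheta y\le U\le T(\vartheta y)\}$ into itself. On this set, $0\le(TU)''\le\vartheta^{1-n}\cM[y^{1-n}]$, which is integrable because $n<3$. Thus $T$ is compact, and it is continuous by dominated convergence. Schauder's theorem applies again.

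\emph{Uniform bounds for $n\ge1$.} Every solution $U$ is increasing. For $y\le1/2$ and $s\le y/2$ we therefore have
\[
U''(s)\gtrsim\int_{y/2}^yU^{1-n}\gtrsim y\,U(y)^{1-n}.
\]
Integrating twice gives $U(y)\gtrsim y^3U(y)^{1-n}$. Consequently
\[
U\gtrsim y^{\frac3n}\qquad\mbox{and}\qquad0\le U''\lesssim\cM\big[y^{\frac3n-3}\big]\in L^1(0,1)
\]
on $(0,1]$, uniformly in $\vartheta$. In particular $U\lesssim1+\vartheta$.

\emph{Limits.} For all $n$, the above bounds show that the solutions with $\vartheta$ in a bounded set are precompact in $C([0,1])$. By dominated convergence, every limit point as $\vartheta\to\vartheta_0\ge0$ solves \eqref{Uint} with slope $\vartheta_0$. This gives existence in the remaining case $n\ge1$, $\vartheta=0$. Continuity then follows from uniqueness.
\end{proof}

\subsection{Prescribed mass and contact slope}

Let $H_\theta$ be the solution of \eqref{P}, and let $\mass(\theta):=\int_{|Z|<1}H_\theta(1-|Z|)\,\dd Z$. Up to factors depending only on $n$ and $d$, the profile \eqref{scaling} has contact slope $Z_0^{(4-n)/n}\theta$ and mass $Z_0^{(4+nd)/n}\mass(\theta)$. Hence $\Theta M^{-\chi}$ does not depend on $Z_0$ and is a fixed multiple of
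\[
I(\theta):=\theta\,\mass(\theta)^{-\chi},\qquad\mbox{where }\chi:=\frac{4-n}{4+nd}\in(0,1).
\]

\begin{proposition}\label{prop:mass}
The function $I$ is a bijection of $[0,\infty)$ onto itself.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exist}, $I$ is continuous and tends to infinity. It vanishes only at $\theta=0$. It remains to prove injectivity on $(0,\infty)$. For $n<1$ this is immediate from $I=\theta^{1-\chi}(\mass/\theta)^{-\chi}$, since $\mass/\theta$ is non-increasing.

Let $n\ge1$, and let $U_1,U_2$ be solutions with different positive slopes. We rescale them to unit height:
\[
u_i(\rho):=\frac{U_i\big(1-U_i(1)^{n/2}\rho\big)}{U_i(1)}\qquad\mbox{for }0\le\rho\le U_i(1)^{-\frac n2}.
\]
Up to a common constant factor, the functions $u_i(|Z|^2)$ are profiles of the form \eqref{scaling}. Each $u_i$ decreases from $1$ to $0$ with $u_i'<0$, and it solves
\begin{equation}\label{volterra}
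u''(\rho)=\int_0^1\tau^{a-1}u(\tau\rho)^{1-n}\,\dd\tau .
\end{equation}
By Gronwall's lemma, $u_i$ is determined by $\gamma_i:=-u_i'(0)$, and $u_i$ in turn determines $U_i$. So we may assume that $\gamma_1>\gamma_2$.

We regard $\rho_i$, $w_i:=-u_i'$, $Q_i:=u_i''$, and $\sigma_i:=\rho_iw_i$ as functions of the height $\eta=u_i\in(0,1)$. Then
\begin{equation}\label{heightsystem}
\frac{\dd\log\rho}{\dd\eta}=-\frac1\sigma,\qquad\frac{\dd(w^2)}{\dd\eta}=2Q,\qquad\frac{\dd\sigma}{\dd\eta}=-1+\frac{\sigma Q}{w^2}.
\end{equation}
As $\eta\nearrow1$ we have $Q_i\to1/a$ and $w_i\to\gamma_i$, so that
\[
\sigma_i=(1-\eta)-\frac{(1-\eta)^2}{2a\gamma_i^2}+o\left((1-\eta)^2\right).
\]
Thus $\sigma_1>\sigma_2$ on a maximal interval $(\eta_0,1)$.

Let $\eta_0\le\eta<1$ and $\eta>0$. The first equation in \eqref{heightsystem} gives $\rho_1(\eta')/\rho_1(\eta)>\rho_2(\eta')/\rho_2(\eta)$ for all $\eta'\in(\eta,1)$. This means that $u_1(\tau\rho_1(\eta))>u_2(\tau\rho_2(\eta))$ for all $\tau\in(0,1)$. Since $n\ge1$, \eqref{volterra} implies $Q_1(\eta)\le Q_2(\eta)$. The second equation in \eqref{heightsystem} then gives $w_1^2-w_2^2\ge\gamma_1^2-\gamma_2^2>0$ at $\eta$.

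If $\eta_0>0$, then $\sigma_1=\sigma_2$ at $\eta_0$, and the third equation gives $\frac{\dd}{\dd\eta}(\sigma_1-\sigma_2)<0$ there. This contradicts $\sigma_1>\sigma_2$ on $(\eta_0,1)$. Hence $\eta_0=0$.

The contact slope of $u_i(|Z|^2)$ is the limit of $2(\sigma_iw_i)^{1/2}$ as $\eta\searrow0$, so it is larger for $i=1$. The mass is a fixed multiple of $\int_0^1\rho_i^{d/2}\,\dd\eta$, where $\rho_i(\eta)=\int_\eta^1w_i^{-1}$, so it is smaller for $i=1$. The two values of $\Theta M^{-\chi}$ are therefore different.
\end{proof}

\subsection{Symmetry}\label{ssec:symmetry}

\begin{proposition}\label{prop:sym}
Every profile is radial (even if $d=1$), and its positivity set is a ball centered at the origin.
\end{proposition}

\begin{proof}
\emph{The case $d=1$.} Let $(Z_-,Z_+)$ be a component of $\{\cH>0\}$, and let $\cH$ attain its maximum $\eta_*$ over this component at $Z_*$. It suffices to show that $Z_*=0$. Indeed, there is then only one component, and $\cH$ is even by uniqueness for the initial-value problem at $Z=0$.

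Suppose that $Z_*\ne0$. After a reflection, $Z_*>0$. By \eqref{profile}, $\cH'$ is strictly convex on $[Z_*,Z_+)$, with boundary values $0$ and $-\Theta$. Thus $\cH'<0$ on $(Z_*,Z_+)$ and $\cH''(Z_*)<0$. Let $Z_R(\eta)$, $0<\eta<\eta_*$, be the inverse of $\cH$ to the right of $Z_*$. Let $Z_L(\eta)$, $\eta_0<\eta<\eta_*$, be the inverse on the maximal interval to the left of $Z_*$ on which $\cH'>0$. Put $\psi_L:=\cH'(Z_L)^2$, $\psi_R:=\cH'(Z_R)^2$, and $\Psi:=\psi_L-\psi_R$. Since $\psi_L'=2\cH''(Z_L)$ and $\psi_R'=2\cH''(Z_R)$, both $\Psi$ and $\Psi'$ vanish at $\eta_*$. Moreover,
\[
\Psi''=\frac{2\eta^{1-n}}{n+4}\left(\frac{Z_L}{\sqrt{\psi_L}}+\frac{Z_R}{\sqrt{\psi_R}}\right),\qquad(Z_L+Z_R)'=\frac1{\sqrt{\psi_L}}-\frac1{\sqrt{\psi_R}} .
\]
Near $\eta_*$ we have $Z_L,Z_R>0$, so $\Psi''>0$ and $\Psi>0$ there. If $\Psi>0$ on $(\eta,\eta_*)$, then $Z_L+Z_R\ge2Z_*$ on this interval. The bracket in $\Psi''$ is then at least $(Z_L+Z_R)/\sqrt{\psi_L}>0$. Hence $\Psi$ is positive and strictly convex on all of $(\eta_0,\eta_*)$, and its limit at $\eta_0$ is positive. In particular $\psi_L$ does not tend to zero at $\eta_0$, which forces $\eta_0=0$. But then $\Psi(0+)=\Theta^2-\Theta^2=0$, a contradiction.

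\emph{The case $d\ge2$.} We have to exclude components $\{r_1<r<r_2\}$ with $r=|Z|$ and $r_1\ge0$. On such a component, multiplying \eqref{profile} by $\cH^{2-n}$ gives
\[
\frac{\dd}{\dd r}\left(\cH\cH''+\frac{d-1}r\,\cH\cH'-\frac12(\cH')^2\right)=\frac{r\,\cH^{2-n}}{nd+4}+\frac{d-1}r\,(\cH')^2>0 .
\]
As in the proof of Lemma~\ref{lem:match}, $\cH\cH''\to0$ along suitable sequences tending to $r_1$ and $r_2$. Along these, the bracket tends to $-\Theta^2/2$ at $r_2$. At $r_1$ it tends to $-\Theta^2/2$ if $r_1>0$, and to $(d-1)\Theta^2-\Theta^2/2$ if $r_1=0$. This is incompatible with the bracket being strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}, Part (b)]
By Proposition~\ref{prop:sym} and Lemma~\ref{lem:integral}, the profiles are exactly the functions \eqref{scaling} with $Z_0>0$ and $H$ a solution of \eqref{P}. By part (a), they are parametrized by $(\theta,Z_0)$. Given $M$ and $\Theta$, Proposition~\ref{prop:mass} provides exactly one $\theta$ with the required value of $\Theta M^{-\chi}$. For this $\theta$, exactly one $Z_0$ gives the mass $M$, and the contact slope then equals $\Theta$.
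\end{proof}

\end{document}
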